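\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathbf Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Flexibility of all Rossby--Haurwitz flows and sharp rigidity of the\\ rigid rotation for the 2D Euler equations on the rotating sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Rossby--Haurwitz flow of degree $n\ge2$ on the rotating unit sphere, zonal or not, is the limit in analytic regularity of non-trivial steady solutions to the Euler equations. This holds for every rotation speed, and the solutions may approach the flow along any prescribed spherical harmonic of degree $n$. It extends a theorem of Nualart on the zonal flow of degree two. Near a generic Rossby--Haurwitz flow we also describe all analytic steady states. The main ingredient is that the moments of a generic spherical harmonic determine it infinitesimally, up to rotations.

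For the remaining degree $n=1$, the rigid rotation, we determine exactly when nearby travelling waves must be symmetric. With the vorticity measured in $H^s$, this happens if and only if $s>1$ and the wave speed lies outside an explicit compact countable set. In $L^p$ the condition $s>1$ is replaced by $p=\infty$.
\end{abstract}

\section{Introduction}
An ideal incompressible fluid on the unit sphere $\Sph$, which rotates about the polar axis with angular velocity $\gamma\in\R$, is governed by
\begin{equation}\label{euler}
\partial_t\Omega+\{\Psi,\Omega-2\gamma z\}=0,\qquad \D\Psi=\Omega .
\end{equation}
Here $\Psi$ is the stream function, $\Omega$ is the vorticity, $z=\cos\theta$ is the cosine of the colatitude, and $\{f,g\}=\nabla^\perp f\cdot\nabla g$. Steady states are the solutions to $\{\Psi,\D\Psi-2\gamma z\}=0$. They include all zonal functions $\Psi=\Psi(z)$, and all solutions to
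\begin{equation}\label{semi}
\D\Psi-2\gamma z=F(\Psi),\qquad F\in C^1 .
\end{equation}
Let $\Y_n$ be the space of real spherical harmonics of degree $n$ and let $\lambda_n=n(n+1)$. For $n\ge2$, the choice $F(s)=-\lambda_ns$ gives the \emph{Rossby--Haurwitz flows}
\begin{equation}\label{RH}
\Psi_*=\kappa z+Y,\qquad Y\in\Y_n,\qquad \kappa:=\frac{2\gamma}{\lambda_n-2}.
\end{equation}

Nualart \cite[Theorem 1.1]{N} treated the case $n=2$, $Y=\beta Y_2^0$. He constructed a family of analytic steady states converging to $\Psi_*$ which are not the sum of a zonal function and an element of $\Y_2$. He suggested in a remark that zonal flows of higher degree might behave in the same way. We prove this for all degrees, and without assuming that the flow is zonal.

We use a more demanding notion of non-triviality than \cite{N}. A function on $\Sph$ is \emph{non-trivial} if, for every axis, its Fourier series in the longitude about that axis has infinitely many non-zero terms. This rules out zonal flows about any axis, finite sums of spherical harmonics, and sums of the two. Distances are measured in the spaces $\G_\sigma$ of analytic functions, recalled in Section \ref{sec:spaces}.

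\begin{theorem}\label{thm:main}
For each $n\ge2$ there is an integer $N_n$ with the following property. Let $\gamma\in\R$, $Y,W\in\Y_n$, $\sigma>0$ and $N\ge N_n$. Then there is a real analytic curve $\e\mapsto(\Psi_\e,F_\e)$, defined for $|\e|<\e_0$, of functions $\Psi_\e\in\G_\sigma$ and polynomials $F_\e$ of degree at most $N$, which solves \eqref{semi} and satisfies
\[
\|\Psi_\e-(\kappa z+Y+\e W)\|_{\G_\sigma}=O(\e^2).
\]
For $\e\neq0$, the polynomial $F_\e$ has degree exactly $N$ and $\Psi_\e$ is non-trivial.
\end{theorem}

Thus every analytic neighbourhood of every Rossby--Haurwitz flow of degree $n\ge2$ contains initial data which relax neither to a zonal flow nor to a Rossby--Haurwitz wave. The solutions in \cite{N} leave the space of zonal functions plus $\Y_2$ already at order $\e^2$. This quantitative feature also holds in all degrees.

\begin{theorem}\label{thm:zonal}
Let $n\ge2$, $\sigma>0$, $\beta^2+\gamma^2>0$ and $\Psi_*=\kappa z+\beta Y_n^0$. For small $\e\ne0$ there are non-trivial solutions $\Psi_\e$ to \eqref{semi}, with polynomial $F=F_\e$, such that in $\G_\sigma$
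\[
\Psi_\e=\overline\Psi_\e+\e Y_n^n+\e^2\Theta+O(\e^3).
\]
Here $\overline\Psi_\e=\Psi_*+O(\e)$ is zonal, and $\Theta\neq0$ is orthogonal to $\Y_n$ and to all zonal functions.
\end{theorem}

For generic $Y$ we can account for all nearby analytic steady states. Let $\Pi$ be the orthogonal projection onto $\Y_n$, let $\cR=(\D+\lambda_n)^{-1}(1-\Pi)$, and set
\[
d=2n\quad\text{if }\gamma\ne0,\qquad d=2n-2\quad\text{if }\gamma=0 .
\]

\begin{theorem}\label{thm:local}
Let $n\ge2$ and $\gamma\in\R$. The following holds for all $Y_*$ in an open subset of $\Y_n$ of full measure. Let $I$ be a compact interval whose interior contains the range of $\Psi_*=\kappa z+Y_*$. Then
\[
\mathcal H=\{h\in C^1(I):\Pi h(\Psi_*)=0\}
\]
has codimension $d$, and near $(Y_*,0)\in\Y_n\times\mathcal H$ there is a $C^1$ map $(Y,h)\mapsto(\Psi,f)\in H^2\times C^1(I)$ with these properties.
\begin{enumerate}
\item[(a)] $\Psi$ solves \eqref{semi} with $F(s)=-\lambda_ns+f(s)$. Moreover $\Pi\Psi=Y$ and $f-h$ is a polynomial.
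\item[(b)] At $(Y_*,0)$ the map has value $(\Psi_*,0)$ and differential $(W,h)\mapsto(W+\cR h(\Psi_*),h)$.
\item[(c)] Every analytic steady state sufficiently close to $\Psi_*$ in $C^4$ is obtained in this way.
\end{enumerate}
\end{theorem}

We turn to degree one, that is, to the rigid rotation $\alpha z$, with vorticity $-2\alpha z$. A \emph{travelling wave} of speed $c$ is a solution $\Psi(z,\varphi-ct)$ to \eqref{euler}. We allow weak solutions with bounded vorticity, for which this means
\begin{equation}\label{weak}
\int_{\Sph}(\Omega-2\gamma z)\,\{\Psi-cz,\chi\}=0\qquad\text{for all }\chi\in C^\infty(\Sph).
\end{equation}
The wave is \emph{symmetric} if $\Psi-cz$ is invariant under the rotations about some axis. Define
\[
\Sigma=\{\alpha\}\cup\Big\{\alpha-\frac{2(\alpha+\gamma)}{\lambda_n}:n\ge2\Big\}.
\]

\begin{theorem}\label{thm:rigid}
Let $\alpha,\gamma,c\in\R$.
\begin{enumerate}
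\item[(a)] If $c\notin\Sigma$, there is $\e_0>0$ such that every travelling wave of speed $c$ with $\|\Omega+2\alpha z\|_{L^\infty}\le\e_0$ is symmetric. If in addition $c\ne-\gamma$, it is zonal.
\item[(b)] If $c\in\Sigma$, there are non-trivial travelling waves of speed $c$ arbitrarily close to $\alpha z$ in $\G_\sigma$, for any $\sigma>0$.
\item[(c)] For every $c$ there are smooth non-symmetric travelling waves of speed $c$ for which $\|\Omega+2\alpha z\|_{H^1}$ is arbitrarily small.
\end{enumerate}
\end{theorem}

Since $H^s\subset L^\infty$ for $s>1$ and $H^1\subset L^p$ for $p<\infty$, this decides between rigidity and flexibility for every wave speed, in every $H^s$ and in every $L^p$. In \cite[Theorem 1.2]{N}, rigidity was obtained for vorticity close in $H^4$. The non-resonance condition in the arXiv version of that theorem allows $c=\alpha$ when $\alpha+\gamma\ne0$. Part (b) shows that this speed must be excluded.

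\subsection{Perspectives}
\subsubsection{Flat domains}
Choffrut and \v Sver\'ak \cite{CS} described the steady states near a non-degenerate flow in an annulus. Laplace eigenfunctions are degenerate, because the linearization of the semilinear equation has a kernel. Coti Zelati, Elgindi and Widmayer \cite{CEW} overcame this for the Kolmogorov flow on the square torus by treating the coefficients of a polynomial nonlinearity as unknowns. That idea underlies \cite{N} and is our starting point too. Elgindi, Huang, Said and Xie \cite{EHSX} showed that non-radial analytic steady states in simply connected domains solve a semilinear equation, and Theorem \ref{thm:local}(c) uses an easy version of this principle for Morse functions. Elgindi and Huang \cite{EH} showed that the principle fails for smooth flows, including flows near the cellular eigenfunction on the torus.

The dependence of rigidity on the norm was shown by Lin and Zeng \cite{LZ} for the Couette flow; see \cite{GLQ} for the infinite channel. In the plane, pointwise conditions relating the vorticity to the angular velocity force uniformly rotating solutions to be radial \cite{GPSY,FWXZ}.

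\subsubsection{The rotating sphere}
Constantin and Germain \cite{CG} proved that solutions to \eqref{semi} with $F'>-6$ are zonal up to a rotation. They also constructed branches of non-zonal solutions for certain families of nonlinearities, using finite symmetry groups to reduce the kernel. Cacchi\`o \cite{Ca} computed the direction of such branches under tetrahedral symmetry. Constantin, Germain, Lin and Zhu \cite{CGLZ} studied the stability of the zonal flow of degree three and the travelling waves near it.

\subsubsection{Contributions of the paper}
The constructions in \cite{N,CG,Ca} use symmetry to reduce the $2n+1$ compatibility conditions to one or two. A general Rossby--Haurwitz flow has no symmetry of this kind, so we solve all the conditions at once. The key is Proposition \ref{prop:rank}: for generic $Y$, the only relations among the linearized conditions are those forced by rotations. Non-generic flows, among them the zonal ones, are then reached along curves of generic ones. Our argument gives no explicit value for $N_n$, and we do not classify the steady states near non-generic flows.

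The rigidity proof follows the coercivity scheme of \cite{CEW,N}, but it is carried out on the weak formulation, so that no derivative of the vorticity is needed. The examples in Theorem \ref{thm:rigid}(c) reverse the relative flow in a tiny polar cap and then add a thin layer in the manner of \cite{LZ}.

\subsection{Organization of the article}
Section \ref{sec:prelim} fixes the notation. Theorems \ref{thm:main}, \ref{thm:zonal} and \ref{thm:local} are proved in Section \ref{sec:RH}, and Theorem \ref{thm:rigid} in Section \ref{sec:rigid}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Differential operators}
In the coordinates $(z,\varphi)$, where $\varphi$ is the longitude, the area element is $\mathrm dz\,\mathrm d\varphi$ and
\[
\D=\partial_z(1-z^2)\partial_z+\frac{\partial_\varphi^2}{1-z^2},\qquad \{f,g\}=\partial_zf\,\partial_\varphi g-\partial_\varphi f\,\partial_zg .
\]
The poles are denoted $p_N$ and $p_S$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ product. We write $\bar u$ for the average of $u$ in $\varphi$. If $\bar u=0$, Poincar\'e's inequality on each parallel gives
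\begin{equation}\label{hardy}
\big\|(1-z^2)^{-1/2}u\big\|_{L^2}\le\|\nabla u\|_{L^2}.
\end{equation}
Let $\g$ be the space of infinitesimal rotations that preserve $\gamma z$. Thus $\g=\R\partial_\varphi$ if $\gamma\neq0$, and $\g=\mathfrak{so}(3)$ if $\gamma=0$. In both cases $d=2n+1-\dim\g\ge2$. The elements of $\g$ are divergence-free vector fields and commute with $\D$.

\subsection{Spherical harmonics}
Let $P_n$ be the Legendre polynomial, normalized by $P_n(1)=1$. It satisfies $((1-z^2)P_n')'=-\lambda_nP_n$ and $|P_n|<1$ on $(-1,1)$, and it has $n$ simple zeros in $(-1,1)$. An orthonormal basis of $\Y_n$ is formed by suitable multiples $Y_n^m$ ($0\le m\le n$) and $Y_n^{-m}$ ($1\le m\le n$) of
\[
(1-z^2)^{m/2}P_n^{(m)}(z)\cos m\varphi\qquad\text{and}\qquad(1-z^2)^{m/2}P_n^{(m)}(z)\sin m\varphi .
\]
The elements of $\Y_n$ invariant under the rotations about a given axis form a line.

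\subsection{Function spaces}\label{sec:spaces}
For $u=\sum_{k\ge0}u_k$ with $u_k\in\Y_k$, and for $\sigma>0$, set
\[
\|u\|_{H^s}^2=\sum_{k\ge0}(1+\lambda_k)^s\|u_k\|_{L^2}^2,\qquad
\|u\|_{\G_\sigma}^2=\sum_{k\ge0}(1+\lambda_k)^2e^{2\sigma\sqrt{1+\lambda_k}}\|u_k\|_{L^2}^2 .
\]
The elements of $\G_\sigma$ are real analytic, and $\|uv\|_{\G_\sigma}\le C\|u\|_{\G_\sigma}\|v\|_{\G_\sigma}$ by \cite{CRT}. The operator $\cR$ is bounded on $\G_\sigma$ and from $L^2$ to $H^2$. We write $\cP_N$ for the real polynomials of degree at most $N$ in a variable $s$.

\section{Non-trivial stationary solutions near Rossby--Haurwitz flows}\label{sec:RH}
Throughout this section $n\geq2$ is fixed and $\kappa$ is given by \eqref{RH}.

\subsection{Setup of the argument}\label{sec:setup}
Fix $Y_*\in\Y_n$. We look for solutions to \eqref{semi} of the form
\[
F(s)=-\lambda_ns+f(s),\qquad\Psi=\kappa z+Y+w,\qquad Y\in\Y_n,\quad\Pi w=0 .
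\]
The equation becomes $(\D+\lambda_n)w=f(\Psi)$, which splits into
\begin{equation}\label{split}
w=\cR f(\kappa z+Y+w),\qquad \Pi f(\Psi)=0 .
\end{equation}
We use two settings. In the first, $(w,f)\in\G_\sigma\times\cP_N$, and the right side of the first equation is analytic in $(Y,w,f)$. In the second, used only for Theorem \ref{thm:local}, $(w,f)\in H^2\times C^1(I)$, and it is of class $C^1$ because $H^2\subset C^0$. In either setting, the implicit function theorem gives a unique small solution $w=w(Y,f)$ of the first equation for $(Y,f)$ near $(Y_*,0)$, with $w(Y,0)=0$. It remains to solve
\[
B(Y,f):=\Pi f\big(\kappa z+Y+w(Y,f)\big)=0 .
\]
We have
\begin{equation}\label{DB}
B(Y,0)=0,\qquad\partial_fB(Y,0)f=M_Yf,\qquad\text{where}\quad M_Yf:=\Pi f(\kappa z+Y).
\end{equation}

\begin{lemma}\label{lem:noether}
Both $B(Y,f)$ and $M_Yf$ are orthogonal to $\g Y=\{LY:L\in\g\}$.
\end{lemma}
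\begin{proof}
By construction, $\D\Psi-2\gamma z-F(\Psi)=-B(Y,f)$. For $L\in\g$, each of $\D\Psi$, $\gamma z$ and $F(\Psi)$ is orthogonal to $L\Psi$. Hence $0=\langle B,L\Psi\rangle=\langle B,LY\rangle$. Similarly, $\langle M_Yf,LY\rangle=\langle f(\kappa z+Y),L(\kappa z+Y)\rangle=0$.
\end{proof}

\subsection{The rank of the compatibility conditions}
The vector $M_Ys^k$ is proportional to the gradient of the moment $Y\mapsto\int(\kappa z+Y)^{k+1}$. We show that these gradients generically span all that Lemma \ref{lem:noether} allows.

\begin{proposition}\label{prop:rank}
There are integers $1\le k_1<\dots<k_d$, depending only on $n$ and on whether $\gamma=0$, with the following property. Put
\[
e_i(Y)=M_Ys^{k_i},\qquad A(Y)=\big(\langle e_i(Y),e_j(Y)\rangle\big)_{i,j},\qquad D(Y)=\det A(Y).
\]
Then the polynomial $D$ is not identically zero on $\Y_n$. If $D(Y)\neq0$, then $LY\ne0$ for all $L\in\g\setminus\{0\}$, and the $e_i(Y)$ form a basis of the orthogonal complement of $\g Y$ in $\Y_n$.
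\end{proposition}

\begin{proof}
We start with the last sentence. If $LY=0$ with $L\in\g\setminus\{0\}$, all the $e_i(Y)$ lie on the line $\ker L\cap\Y_n$, so $D(Y)=0$. Therefore $D(Y)\ne0$ implies that $(\g Y)^\perp$ has dimension $d$, and Lemma \ref{lem:noether} shows that the $e_i(Y)$ are a basis of it.

Since $(\kappa z+Y)^k=\kappa^k(z+Y/\kappa)^k$ for $\kappa\neq0$, we may assume that $\kappa\in\{0,1\}$. Let $r$ be the maximum over $Y\in\Y_n$ of the rank of $M_Y:\R[s]\to\Y_n$. As $M_Y1=0$, it suffices to prove that $r\ge d$. Choose $r$ monomials whose images $e'_1(Y),\dots,e'_r(Y)$ under $M_Y$ are independent for some $Y$. Let $A'(Y)$ be their Gram matrix and $D'=\det A'$. The set $\mathcal U=\{D'\neq0\}$ is dense in $\Y_n$.

\medskip\noindent\emph{Step 1: if $Y\in\mathcal U$ and $Z\in\Y_n$ is orthogonal to the range of $M_Y$, then $Z$ vanishes at every critical point of $\kappa z+Y$.}

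Fix $X\in\Y_n$ and define the polynomial map
\[
Z_Y=D'(Y)X-\sum_{i,j}(\adj A'(Y))_{ij}\langle X,e'_j(Y)\rangle\,e'_i(Y)\in\Y_n .
\]
For $Y\in\mathcal U$, the $e_i'(Y)$ span the range of $M_Y$, by the maximality of $r$. So $Z_Y$ is $D'(Y)$ times the projection of $X$ onto the orthogonal complement of that range. By the density of $\mathcal U$ and the Weierstrass theorem,
\begin{equation}\label{annih}
\int_{\Sph}f(\kappa z+Y)\,Z_Y=0\qquad\text{for all }Y\in\Y_n\text{ and all continuous }f .
\end{equation}
Consider the set
\[
\mathcal C=\{(p,Y)\in\Sph\times\Y_n:\nabla(\kappa z+Y)(p)=0\}.
\]
The linear map $Y\mapsto\nabla Y(p)$ is onto $T_p\Sph$. At $p=p_N$ this is seen from $Y_n^{\pm1}$, and at other points it follows by rotation. Hence $\mathcal C$ is an analytic affine bundle over $\Sph$, and in particular a connected analytic manifold.

The function $\kappa z+P_n(z)$ has a non-degenerate maximum at $p_N$, because $\kappa+P_n'(1)>0$. This is its only global maximum point, unless $\kappa=0$ and $n$ is even. In that case $p_S$ is the only other one, and all elements of $\Y_n$ are even under $p\mapsto-p$. Consequently, for all $(p,Y)\in\mathcal C$ close to $(p_N,P_n)$, the set where $\kappa z+Y$ attains its maximum $m$ is $\{p\}$, or $\{p,-p\}$ in the exceptional case. On this set $Z_Y$ takes the single value $Z_Y(p)$. Using \eqref{annih} with $f(s)=(s-m+\delta)_+$ and $\delta>0$ small, we get $Z_Y(p)=0$.

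Thus the analytic function $(p,Y)\mapsto Z_Y(p)$ vanishes on a non-empty open subset of $\mathcal C$, and hence on all of $\mathcal C$. Since $X$ was arbitrary, Step 1 follows.

\medskip\noindent\emph{Step 2: a harmonic with many critical points.}

We perturb a zonal harmonic by a sectoral one, a device used by Kozhasov \cite{K} to produce many critical points. If $\kappa=1$, let $z_1<1$ be larger than all zeros of $P_n$, and let $\beta=-1/P_n'(z_1)$. If $\kappa=0$, let $z_1$ be the largest zero of $P_n'$, and let $\beta=1$. In both cases $\kappa+\beta P_n'(z_1)=0$. By Rolle's theorem and the simplicity of the zeros of $P_n$,
\begin{equation}\label{nonzero}
P_n^{(m)}(z_1)\neq0\quad\text{for }0\le m\le n,\quad\text{except when }\kappa=0\text{ and }m=1 .
\end{equation}
Let $Y^\delta=\beta P_n(z)+\delta(1-z^2)^{n/2}\cos n\varphi$. On each meridian $\varphi=j\pi/n$, $0\le j<2n$, we have $\partial_\varphi Y^\delta=0$. Since $P_n''(z_1)\ne0$, for small $\delta$ the function $\kappa z+Y^\delta$ has a critical point on this meridian, which tends to $p_j=(z_1,j\pi/n)$ as $\delta\to0$. The Hessian there is diagonal, with entries $\beta P_n''(z_1)+O(\delta)$ and $\pm n^2\delta(1-z^2)^{n/2}$. So for small $\delta\ne0$ these critical points are non-degenerate, and they persist under small changes of $Y^\delta$. As $\mathcal U$ is dense, there are $Y_l\in\mathcal U$ such that $\kappa z+Y_l$ has critical points $p_{j,l}$ with $p_{j,l}\to p_j$ as $l\to\infty$.

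\medskip\noindent\emph{Step 3: conclusion.}

Define $E:\Y_n\to\R^{2n}$ by $EZ=(Z(p_j))_j$, and define $E_l$ in the same way with the points $p_{j,l}$. The $2n$ functions $1$, $\cos n\varphi$, and $\cos m\varphi$, $\sin m\varphi$ for $1\le m<n$, are linearly independent on the points $j\pi/n$, while $\sin n\varphi$ vanishes there. By \eqref{nonzero}, $\ker E$ is spanned by $Y_n^{-n}$ if $\kappa=1$, and by $Y_n^{-n},Y_n^1,Y_n^{-1}$ if $\kappa=0$. Hence $\dim\ker E=\dim\g$, and so $\dim\ker E_l\le\dim\g$ for large $l$. By Step 1, $\ker E_l$ contains the orthogonal complement of the range of $M_{Y_l}$. Therefore $2n+1-r\le\dim\g$, that is, $r\ge d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first give a criterion for non-triviality.

\begin{lemma}\label{lem:nontrivial}
Let $\Psi$ be an analytic solution to \eqref{semi}, where $F$ is a polynomial of degree $N\ge2$. If $L\Pi\Psi\ne0$ for all $L\in\g\setminus\{0\}$, then $\Psi$ is non-trivial.
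\end{lemma}
\begin{proof}
Suppose that in spherical coordinates $(\theta',\varphi')$ about some axis $\Psi=\sum_{|m|\le m_0}\psi_m(\theta')e^{im\varphi'}$, with $m_0$ minimal. If $m_0\ge1$, the left side of \eqref{semi} has only modes $|m|\le m_0$. But the mode $Nm_0$ of $F(\Psi)$ is a non-zero multiple of $\psi_{m_0}^N\not\equiv0$, a contradiction. If $m_0=0$, the generator $L$ of the rotations about the axis annihilates $\Psi$, and by \eqref{semi} it also annihilates $\gamma z$. Then $L\in\g$ and $L\Pi\Psi=0$, again a contradiction.
\end{proof}

Let $N_n$ exceed the exponents $k_d$ of Proposition \ref{prop:rank} for both $\gamma=0$ and $\gamma\neq0$, and let $N\geq N_n$. We denote the given harmonic by $Y_*$ and work in the first setting of Section \ref{sec:setup}. Since $D(Y_*)$ may vanish, we rescale by $D$, as in Tougeron's version of the implicit function theorem \cite{T}. By \eqref{DB} and Taylor's formula, for $Y$ near $Y_*$, $\tau$ in a bounded interval and $\phi\in\cP_N$ small,
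\[
B(Y,\tau\phi)=\tau M_Y\phi+\tau^2Q(Y,\tau,\phi),
\]
where $Q$ is analytic and $Q=O(|\phi|^2)$. For small $t\in\R$ and $b\in\R^d$ take
\[
f=D(Y)\phi,\qquad\phi=tD(Y)s^N+\sum_{i=1}^d\big(\adj A(Y)\,b\big)_i\,s^{k_i}.
\]
From $A\adj A=D\,\mathrm{Id}$ we obtain
\[
\langle B(Y,f),e_j(Y)\rangle=D(Y)^2\Big[b_j+\big\langle tM_Ys^N+Q(Y,D(Y),\phi),\,e_j(Y)\big\rangle\Big],\qquad1\le j\le d .
\]
At $(t,b)=(0,0)$ the brackets vanish, and their derivative in $b$ is the identity. Hence there is an analytic function $b=b(Y,t)$, defined near $(Y_*,0)$ and with $b(Y,0)=0$, for which all the brackets vanish. For this choice $B(Y,f)=0$. Indeed, if $D(Y)=0$ then $f=0$. If $D(Y)\ne0$, then $B(Y,f)$ lies in the span of the $e_j(Y)$, by Lemma \ref{lem:noether} and Proposition \ref{prop:rank}, and it is orthogonal to all of them.

We have obtained an analytic family of solutions to \eqref{semi}, parametrized by $(Y,t)$. It satisfies $\Pi\Psi=Y$ and $\|w\|_{\G_\sigma}=O(|t|)$, and the coefficient of $s^N$ in $F$ is $tD(Y)^2$. Choose $W'\in\Y_n$ with $D(Y_*+W+W')\ne0$, and restrict the family to
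\[
Y=Y_\e:=Y_*+\e W+\e^2W',\qquad t=\e^2 .
\]
The polynomial $\e\mapsto D(Y_\e)$ does not vanish at $\e=1$, so it does not vanish for small $\e\neq0$. For such $\e$ the degree of $F_\e$ is $N$, and $\Psi_\e$ is non-trivial by Proposition \ref{prop:rank} and Lemma \ref{lem:nontrivial}. Finally, $\Psi_\e=\kappa z+Y_*+\e W+O(\e^2)$. \qed

\subsection{Proof of Theorem \ref{thm:zonal}}
Here $\Psi_*=\kappa z+\beta Y_n^0$ is a non-constant polynomial in $z$.

\begin{lemma}\label{lem:indep}
The functionals $\ell_0(f)=\langle f(\Psi_*),Y_n^0\rangle$ and $\ell_1(f)=\langle f'(\Psi_*)Y_n^n,Y_n^n\rangle$ are linearly independent on $\R[s]$.
\end{lemma}
\begin{proof}
Since $\ell_1(s)=1$, the alternative is that $\ell_0$ is a multiple of $\ell_1$. Legendre's equation gives $\lambda_n\int f(\Psi_*)P_n\dd z=\int f'(\Psi_*)(1-z^2)P_n'\Psi_*'\dd z$. So there would be $\rho\in\R$ such that
\[
\int_{-1}^1g(\Psi_*)\,p\dd z=0,\qquad p(z):=(1-z^2)P_n'\Psi_*'-\rho(1-z^2)^n,
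\]
for all polynomials $g$, and hence for all bounded Borel functions $g$. In particular $\int_{E_\delta}p=0$, where $E_\delta\subset[-1,1]$ is the set on which $\Psi_*$ is within $\delta$ of its maximum. The same holds for the minimum. Note that $p\not\equiv0$: otherwise, evaluating at a zero of $P_n'$ would give $\rho=0$, and then $P_n'\Psi_*'\equiv0$.

Suppose that neither the maximum nor the minimum of $\Psi_*$ is attained in $(-1,1)$. Then the maximum is attained at exactly one endpoint. For small $\delta$, $p$ has a strict sign in the interior of $E_\delta$, a contradiction.

Suppose now that one of them, say the maximum, is attained in $(-1,1)$. Then $\beta\ne0$, and $g=1$ gives $\rho\int(1-z^2)^n=\lambda_n\int P_n\Psi_*\neq0$. At every interior maximum point, $p=-\rho(1-z^2)^n$ is non-zero and has the sign of $-\rho$. So the neighbourhoods of these points contribute at least $c\sqrt\delta$ in absolute value to $\int_{E_\delta}p$. The neighbourhood of an endpoint contributes $o(\sqrt\delta)$, because $p(\pm1)=0$ and $\Psi_*''(\pm1)\neq0$. This is again a contradiction.
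\end{proof}

Choose polynomials $f_0,f_1$ with $\ell_i(f_j)=\delta_{ij}$ and an integer $N\ge2$ larger than their degrees. Let $h=s^N-\ell_0(s^N)f_0-\ell_1(s^N)f_1$, so that $\ell_0(h)=\ell_1(h)=0$.

We apply Section \ref{sec:setup} with $Y=\beta Y_n^0+\e Y_n^n$. By uniqueness, $w(Y,f)$ is even and $2\pi/n$-periodic in $\varphi$, and it is zonal when $\e=0$. Therefore
\[
B(Y,f)=B_0(\e,f)\,Y_n^0+\e B_1(\e,f)\,Y_n^n
\]
with $B_0,B_1$ analytic. By \eqref{DB}, $B_i(\e,f)=\ell_i(f)+O(|\e||f|+|f|^2)$. The implicit function theorem gives $a_0(\e),a_1(\e)=O(\e^2)$ such that $f_\e=\e h+a_0f_0+a_1f_1$ solves $B_0=B_1=0$. The corresponding solution satisfies $\Psi_\e=\Psi_*+\e(Y_n^n+\cR h(\Psi_*))+O(\e^2)$. Hence
\[
w=\cR f_\e(\Psi_\e)=\cR\big[f_\e(\Psi_*)+\e^2h'(\Psi_*)\cR h(\Psi_*)\big]+\e^2\cR\big[h'(\Psi_*)Y_n^n\big]+O(\e^3).
\]
The first term is zonal and of size $O(\e)$. The function $h'(\Psi_*)Y_n^n$ is non-zero and has zero average in $\varphi$. It is orthogonal to $\Y_n$ because $\ell_1(h)=0$. So $\Theta=\cR[h'(\Psi_*)Y_n^n]$ has the stated properties.

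It remains to check the hypothesis of Lemma \ref{lem:nontrivial} for small $\e\ne0$. It is clear if $\gamma\neq0$. If $\gamma=0$, then $\beta\ne0$. Suppose that $LY=0$, where $L=a\partial_\varphi+L'$ and $L'$ generates rotations about an equatorial axis. Then $L'Y$ contains only the longitudinal wave numbers $1$ and $n-1$, whereas $\partial_\varphi Y\neq0$ has wave number $n$. So $a=0$ and $\beta L'Y_n^0=-\e L'Y_n^n$. Since $\|L'Y_n^0\|_{L^2}\ge c|L'|$, this forces $L'=0$ for small $\e$. \qed

\subsection{Proof of Theorem \ref{thm:local}}
We take the set of those $Y_*$ for which $D(Y_*)\neq0$ and $\kappa z+Y_*$ is a Morse function. This set is open. It has full measure by Proposition \ref{prop:rank} and Sard's theorem, since the Morse condition says that $Y_*$ is a regular value of the projection $\mathcal C\to\Y_n$.

By Lemma \ref{lem:noether} and Proposition \ref{prop:rank}, $C^1(I)=\mathcal H\oplus\operatorname{span}\{s^{k_i}\}$. In the second setting of Section \ref{sec:setup}, write $f=h+\sum a_is^{k_i}$. For $Y$ near $Y_*$, the equation $B(Y,f)=0$ is equivalent to the $d$ equations $\langle B(Y,f),e_j(Y)\rangle=0$. At $(Y,h,a)=(Y_*,0,0)$, their derivative in $a$ is the invertible matrix $A(Y_*)$, and their derivatives in $Y$ and $h$ vanish. The implicit function theorem gives a $C^1$ map satisfying (a) and (b). Its image contains every solution $(\Psi,f)$ of \eqref{split} close to $(\Psi_*,0)$ in $H^2\times C^1(I)$.

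To prove (c), let $\Psi$ be an analytic steady state with $\|\Psi-\Psi_*\|_{C^4}\le\delta$, and put
\[
r=\D\Psi-2\gamma z+\lambda_n\Psi=(\D+\lambda_n)(\Psi-\Psi_*).
\]
Then $\{\Psi,r\}=0$ and $\|r\|_{C^2}\le C\delta$. For small $\delta$, $\Psi$ is a Morse function and $|\nabla\Psi|\ge c\dist(\cdot,\operatorname{Crit}\Psi)$, with $c>0$ independent of $\Psi$.

Each $p\in\Sph$ has a neighbourhood on which $r=f_p(\Psi)$, with $f_p$ analytic on an open interval. This is clear at regular points. At a critical point, the analytic Morse lemma gives complex coordinates $(x,y)$ in which $\Psi=\Psi(p)+xy$. Then $x\partial_xr=y\partial_yr$, so the Taylor series of $r$ contains only powers of $xy$.

Extend one of the $f_p$ to an analytic function $f$ on a maximal open interval. The set of points near which $r=f(\Psi)$ is open and non-empty. It is also closed: if $p$ is in its closure, then $f$ and $f_p$ agree on a non-degenerate interval, so $f$ extends $f_p$ by maximality. Hence $r=f(\Psi)$ on $\Sph$.

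It follows that $\nabla r=f'(\Psi)\nabla\Psi$ vanishes on $\operatorname{Crit}\Psi$, so $|\nabla r|\le C\delta\dist(\cdot,\operatorname{Crit}\Psi)$. Therefore $|f|+|f'|\le C\delta$ on the range of $\Psi$. Extending $f$ affinely from this range to $I$, we obtain a solution of \eqref{split} with $\|f\|_{C^1(I)}\le C\delta$. This proves (c). \qed

\section{Stationary structures near the rigid rotation}\label{sec:rigid}
By \eqref{weak}, $\Psi$ is a travelling wave of speed $c$ exactly when $\Psi-cz$ is a steady state for the rotation speed $\gamma+c$. If $c\ne\alpha$, we normalize by setting
\[
\Psi=cz+(\alpha-c)\Phi,\qquad\Gamma=\frac{\gamma+c}{\alpha-c},\qquad\mu=2+2\Gamma=\frac{2(\alpha+\gamma)}{\alpha-c}.
\]
Then $\Omega+2\alpha z=(\alpha-c)\D(\Phi-z)$, and \eqref{weak} is the weak form of
\begin{equation}\label{Phi}
\{\Phi,\D\Phi-2\Gamma z\}=0 .
\end{equation}
The condition $c\notin\Sigma$ now means $\mu\ne\lambda_k$ for all $k\ge2$, and $c=-\gamma$ means $\mu=\lambda_1=2$.

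\subsection{Rigidity}
\begin{proof}[Proof of Theorem \ref{thm:rigid}(a)]
Write $\Phi=z+\psi$, where we may assume that $\psi$ has mean zero. Suppose that $\|\D\psi\|_{L^\infty}\le\e\le\frac12$. Assume first that $\mu\ne\lambda_k$ for all $k\geq1$, so that $K=\sup_{k\ge1}\lambda_k/|\lambda_k-\mu|$ is finite. Put
\[
r=(\D+\mu)\psi=\D\Phi-2\Gamma z+\mu\Phi .
\]
Then $\|r\|_{L^\infty}\le C_\mu\e$ and $\Phi\in C^1$. By \eqref{Phi} and density,
\begin{equation}\label{weakr}
\int_{\Sph}r\,\{z+\psi,\chi\}=0\qquad\text{for all }\chi\in H^1 .
\end{equation}

Let $\tilde\psi=\psi-\bar\psi$ and $u=1+\bar\psi'(z)$. We have $|((1-z^2)\bar\psi')'|\le\e$, and $(1-z^2)\bar\psi'$ vanishes at $z=\pm1$. Integrating from the nearer pole gives $|\bar\psi'|\le\e$, and then $(1-z^2)|\bar\psi''|\le3\e$. Thus
\[
u\ge\tfrac12,\qquad|\nabla u|\le3\e(1-z^2)^{-1/2}.
\]
By \eqref{hardy}, for every $\xi\in H^1$ with $\bar\xi=0$ we have $\xi/u\in H^1$ and $\|\nabla(\xi/u)\|_{L^2}\le8\|\nabla\xi\|_{L^2}$. Moreover $\{z+\bar\psi,\xi/u\}=\partial_\varphi\xi$. Taking $\chi=\xi/u$ in \eqref{weakr}, we obtain
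\begin{equation}\label{key}
\Big|\int_{\Sph}r\,\partial_\varphi\xi\Big|=\Big|\int_{\Sph}r\,\{\tilde\psi,\xi/u\}\Big|\le8C_\mu\e\,\|\nabla\tilde\psi\|_{L^2}\|\nabla\xi\|_{L^2}.
\end{equation}
Now choose $\xi$ with $\bar\xi=0$ and $(\D+\mu)\partial_\varphi\xi=-\D\tilde\psi$. Expanding in spherical harmonics, and using that all longitudinal wave numbers are non-zero integers, we get $\|\nabla\xi\|_{L^2}\le K\|\nabla\tilde\psi\|_{L^2}$. The left side of \eqref{key} equals $\|\nabla\tilde\psi\|_{L^2}^2$. Hence $\tilde\psi=0$ as soon as $8C_\mu K\e<1$.

If $\mu=2$, then $\Gamma=0$, and \eqref{Phi} is invariant under all rotations and under multiplication of $\Phi$ by constants. The projection of $\Phi$ onto $\Y_1$ is $z+O(\e)$. After a rotation and a multiplication by $1+O(\e)$, we may therefore assume that $\psi\perp\Y_1$ and $\|\D\psi\|_{L^\infty}\le C\e$. The argument above then applies with the supremum in $K$ restricted to $k\ge2$. It shows that $\Phi$ is zonal about the new axis.
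\end{proof}

\subsection{Resonant speeds}
\begin{proof}[Proof of Theorem \ref{thm:rigid}(b)]
Let $\kappa_n=2(\gamma+c)/(\lambda_n-2)$. Theorem \ref{thm:main}, with $Y=0$ and rotation speed $\gamma+c$, gives non-trivial travelling waves of speed $c$ arbitrarily close to $(c+\kappa_n)z$ in $\G_\sigma$. If $c=\alpha-2(\alpha+\gamma)/\lambda_n$, then $c+\kappa_n=\alpha$. If $c=\alpha$, then $c+\kappa_n\to\alpha$ as $n\to\infty$.
\end{proof}

\subsection{Sharpness of the regularity}
We prove Theorem \ref{thm:rigid}(c). By part (b) we may assume that $c\ne\alpha$. Given $\delta>0$, we need a smooth solution to \eqref{Phi}, not invariant under the rotations about any axis, with $\|\D(\Phi-z)\|_{H^1}<\delta$. We first construct a family of zonal flows along which an eigenvalue changes sign, and then we bifurcate from it.

For a zonal $\Phi$ with $\Phi(-1)=0$, write
\[
u=\Phi',\qquad v=(1-z^2)u,\qquad q=\D\Phi-2\Gamma z=v'-2\Gamma z,\qquad V=\frac{q'}{u}=\frac{v''-2\Gamma}{u}.
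\]
The quantity $\|\D(\Phi-z)\|_{H^1}^2$ is comparable to $\int_{-1}^1(1-z^2)|v''+2|^2\dd z$.

\subsubsection{Reversing the flow near a pole}
Let $\chi$ be smooth, equal to $-1$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$, with a single zero, which is simple. For large $\Lambda$ let $u=\chi(\Lambda^{-1}\log(1-z))$. Then
\[
|v''+2|\le C\,\mathbf 1_{\{1-z\le e^{-\Lambda}\}}+\frac{C}{\Lambda(1-z)}\,\mathbf 1_{\{e^{-2\Lambda}\le1-z\le e^{-\Lambda}\}},
\]
so $\|\D(\Phi-z)\|_{H^1}^2\le C/\Lambda$. Fix $\Lambda$ so that this norm is less than $\delta/4$, and let $z_0$ be the zero of $u$.

Next we make $q$ constant near $z_0$. Let $p(z)=v'(z_0)(z-z_0)+\Gamma(z-z_0)^2$, and let $\chi_1\in C_c^\infty(\R)$ equal $1$ near $0$. Put
\[
v_0=v-\chi_1\big((z-z_0)/\eta_0\big)(v-p).
\]
Since $v-p=O(|z-z_0|^2)$, we have $|v_0-v|\le C\eta_0|z-z_0|$ and $\|v_0''-v''\|_{L^2}\le C\sqrt{\eta_0}$. Fix $\eta_0$ small. The corresponding flow $\Phi_0$ satisfies $\|\D(\Phi_0-z)\|_{H^1}<\delta/2$. Its profile $u_0$ equals $1$ near $z=-1$ and $-1$ near $z=1$, and its only zero is the simple zero $z_0$. Moreover $v_0''=2\Gamma$ on an open interval $J\ni z_0$ with closure in $(-1,1)$. In particular, $V_0$ is smooth on $[-1,1]$.

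\subsubsection{Creating a neutral mode}
Fix an integer $m\ge3$ with $m^2>\|V_0\|_{L^\infty}$. From now on, all functions are even and $2\pi/m$-periodic in $\varphi$.

Let $\rho\geq0$ be smooth and supported in $(1,2)$, with $\int\rho=1$. Let $Z$ solve $Z''=\rho$ with $Z=0$ on $(-\infty,1]$. Let $\vartheta\in C_c^\infty(J)$ equal $1$ near $z_0$, with $0\le\vartheta\le1$. For $0\le t\le T$ define
\[
v_t=v_0+t\zeta,\qquad\zeta(z)=\eta^2\vartheta(z)Z\big((z-z_0)/\eta\big),
\]
and let $\Phi_t,u_t,q_t,V_t$ be the associated functions. We have $|\zeta|\le\eta|z-z_0|$ and $\zeta''=\rho((z-z_0)/\eta)+O(\eta)$, where the error is supported at a fixed distance from $z_0$. If $\eta$ is small in terms of $T$, then $\frac12\le u_t/u_0\le2$ and $\|\D(\Phi_t-z)\|_{H^1}<3\delta/4$. On $[z_0+\eta,z_0+2\eta]$ we have $-C\eta\le u_t<0$. Therefore $V_t$ is smooth and
\[
V_t\le V_0-c_0\,t\,\eta^{-1}\rho\big((z-z_0)/\eta\big)+Ct\eta ,
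\]
with $c_0,C>0$ independent of $T$ and $\eta$.

Consider $H_t=-\D+V_t$ on functions with zero average in $\varphi$. Its lowest eigenvalue $\nu(t)$ is that of the Sturm--Liouville problem for the wave number $m$, since the wave numbers $2m,3m,\dots$ give strictly larger ones. So $\nu(t)$ is simple, and it has an $L^2$-normalized eigenfunction $k_t$ depending smoothly on $t$. We have $\nu(0)\ge m^2-\|V_0\|_{L^\infty}>0$. Testing with $(1-z^2)^{m/2}\cos m\varphi$, and choosing first $T$ large and then $\eta$ small, we get $\nu(T)<0$.

The gap between the first two eigenvalues has a positive minimum $\nu_*$ on $[0,T]$. Replace $T$ by the first time at which $\nu=\max\{\nu(T),-\nu_*/2\}$. Then
\begin{equation}\label{spectrum}
\nu(0)>0>\nu(T),\qquad\text{and the second eigenvalue of $H_t$ is positive for }0\le t\le T .
\end{equation}

\subsubsection{Bifurcation}
The function $\Phi_t$ is strictly monotone on each side of $z_0$. Hence $q_t=F_t^\pm(\Phi_t)$ for $\pm(z-z_0)\ge0$. Both functions $F_t^\pm$ equal the same constant near the maximum value $\Phi_t(z_0)$, and $F_t^\pm$ is affine near $\Phi_t(\pm1)$. Extending them by these expressions, we obtain smooth functions of $(t,s)\in[0,T]\times\R$. Set $\mathcal F_t(z,s)=F_t^\pm(s)$ for $\pm(z-z_0)\ge0$. Then $\partial_s\mathcal F_t(z,\Phi_t)=V_t$.

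The operator $H_t$ may have a zonal kernel, which we remove with one more parameter. Near $p_S$ we have $\Phi_t=1+z$ and $V_t=-\mu$. Choose a cap $S=\{1+z\le s_1\}$ on which this holds, and which is so small that $(\D+\mu)k=0$ has a smooth positive zonal solution $k$ on $S$. Let $g\ge0$ be smooth and supported in $(-s_1,s_1)$, with $g(0)>0$. Put $G(z,s)=g(s)\mathbf 1_{\{z<z_0\}}$.

For small $\e$ we solve the following system for $(\phi,\tau,\varsigma)\in H^2\times\R^2$:
\begin{equation}\label{border}
\begin{gathered}
\D(\Phi_t+\phi)-2\Gamma z-\mathcal F_t(z,\Phi_t+\phi)-\tau G(z,\Phi_t+\phi)+\varsigma k_t=0,\\
\phi(p_N)=0,\qquad\langle\phi,k_t\rangle=\e .
\end{gathered}
\end{equation}
The left sides define a smooth map into $L^2\times\R^2$, which vanishes at $(\phi,\tau,\varsigma)=0$. Its linearization there is
\[
(\phi,\tau,\varsigma)\mapsto\big(-H_t\phi-\tau G(z,\Phi_t)+\varsigma k_t,\ \phi(p_N),\ \langle\phi,k_t\rangle\big),
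\]
a Fredholm operator of index zero. We claim that it is injective. Let $(\phi,\tau,\varsigma)$ be in its kernel.

The non-zonal part $\tilde\phi=\phi-\bar\phi$ satisfies $H_t\tilde\phi=\varsigma k_t$ and $\tilde\phi\perp k_t$. Hence $\varsigma=0$, and $\tilde\phi=0$ by \eqref{spectrum}. So $\phi$ is zonal and smooth. Outside $S$ it satisfies $(1-z^2)\phi'(z)=-\int_z^1V_t\phi$ and $\phi(p_N)=0$, so it vanishes there by Gronwall's inequality. Green's identity on $S$ then gives $\tau\int_SG(z,\Phi_t)k=0$, whence $\tau=0$. Uniqueness for the ordinary differential equation now gives $\phi=0$, proving the claim.

By the implicit function theorem and the compactness of $[0,T]$, for small $\e$ the system \eqref{border} has a solution depending continuously on $t\in[0,T]$. Uniformly in $t$,
\[
\phi=\e k_t+O(\e^2),\qquad\tau=O(\e^2),\qquad\varsigma=\e\nu(t)+O(\e^2).
\]
By \eqref{spectrum} and the intermediate value theorem, for each small $\e>0$ there is a $t$ at which $\varsigma=0$.

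For this $t$ let $\Phi=\Phi_t+\phi$. Since $\phi$ is uniformly small, $\D\Phi-2\Gamma z$ is constant near the circle $z=z_0$, and on each side of this circle it is a smooth function of $\Phi$. Hence $\Phi$ is smooth by elliptic regularity, and it solves \eqref{Phi}. By \eqref{border}, $\D\phi\to0$ in $H^1$ as $\e\to0$, so $\|\D(\Phi-z)\|_{H^1}<\delta$ for small $\e$.

Finally, $\Phi$ is not zonal, because $\langle\Phi,k_t\rangle=\e$. Suppose that it were invariant under the rotations about a non-polar axis. By its $m$-fold symmetry with $m\ge3$, it would then be invariant under the rotations about a second axis, and so it would be constant. This is impossible, and the proof of Theorem \ref{thm:rigid} is complete. \qed

\end{document}
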